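\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
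\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\subjclass[2020]{14L30 (20G05, 20G15)}
\keywords{Generic stabilisers; principal orbit type; positive characteristic; Frobenius twists}

\title[Principal stabilisers in positive characteristic]
{Principal stabilisers for representations of reductive groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group with Coxeter number $h$ over an algebraically closed field of characteristic $p>16h^3$. We prove that every finite-dimensional $G$-module has a nonempty open subset on which all stabilisers are conjugate. This extends the linear case of Richardson's principal orbit type theorem to positive characteristic, with a bound on $p$ that depends neither on the module nor on the number of simple factors of $G$.
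\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a reductive algebraic group, not necessarily connected, over an algebraically closed field $k$ of characteristic $p\geq 0$, and let $V$ be an irreducible $G$-variety. A subgroup $H$ of $G$ is a {\em principal stabiliser} (or {\em generic stabiliser}) for $V$ if the stabiliser $G_v$ is conjugate to $H$ for generic $v\in V$, that is, for all $v$ in some nonempty open set. When $p=0$, a fundamental theorem of Richardson \cite{rich72} says that a principal stabiliser exists whenever $V$ is smooth and affine, and in particular whenever $V$ is a $G$-module. How much of this survives when $p>0$? Martin showed that the $G$-completely reducible degenerations of the $G_v$ are conjugate for generic $v$ \cite[Thm.~1.4]{Mar}. He also showed that the stabilisers themselves need not be: for every $p>0$, the construction in \cite[Ex.~8.3]{Mar} yields smooth affine ${\rm SL}_2$-varieties with no principal stabiliser.

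Those varieties are not modules, and it is for modules that Richardson's theorem is most often used. Guralnick and Lawther proved that a principal stabiliser exists when $G$ is simple and $V$ is irreducible \cite[Thm.~1]{GL}, and Garibaldi and Guralnick refined this to group schemes \cite{GG}. These results hold in every characteristic, but they rest on a long case-by-case determination of the stabilisers. As is pointed out in \cite[Sec.~1.1]{GL}, there has been no analogue of Richardson's theorem to give existence in advance.

Our main result is such an analogue. We write $h$ for the largest of the Coxeter numbers of the simple factors of $G^0$, with $h=1$ if $G^0$ is a torus.

\begin{thm}
\label{thm:main}
 Suppose that $p>16h^3$ and that $p$ does not divide $|G/G^0|$. Then every finite-dimensional rational $G$-module has a principal stabiliser.
\end{thm}

\noindent The module need not be semisimple, and there is no restriction on its weights, its dimension or its stabilisers. The proof uses no classification of modules.

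Some condition on $p$ is necessary: if $p=2$ then the tensor product of the spin module for ${\rm Spin}_7$ and the natural module for ${\rm GL}_4$ has no principal stabiliser \cite[Thm.~1(ii)]{GL}. The bound $16h^3$ is surely not optimal, and we do not know whether it can be replaced by an absolute constant.

We deduce Theorem~\ref{thm:main} from the following result.

\begin{thm}
\label{thm:small}
 Suppose that $p>0$ and that $p$ does not divide $|G/G^0|$. Let $V$ be a finite direct sum of $G$-modules, each of dimension less than $p/2$. Then $V$ has a principal stabiliser.
\end{thm}

Here is an application. Martin asked whether the intersection of a reductive subgroup with generic conjugates of finitely many other subgroups is well defined up to conjugacy \cite[Rem.~3.6]{Mar}. We obtain a positive answer for reductive and parabolic subgroups of ${\rm GL}_n$ in large characteristic.

\begin{cor}
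\label{cor:int}
 Let $p>2n^2$ and let $M,H_1,\ldots,H_t$ be subgroups of ${\rm GL}_n$, with $M$ reductive and each $H_i$ reductive or parabolic. Suppose their component groups have order prime to $p$. Then for generic $(g_1,\ldots,g_t)\in {\rm GL}_n^t$, the groups $M\cap g_1H_1g_1^{-1}\cap\cdots\cap g_tH_tg_t^{-1}$ are conjugate in $M$.
\end{cor}

Two known methods should be compared with ours. A module defined over $\ZZ$ inherits Richardson's theorem modulo large primes, but the bound on $p$ then depends on the module; see \cite{MST} for transfer arguments of this kind. Balaji, Deligne and Parameswaran \cite{BDP}, building on \cite{BR}, proved a version of Luna's \'etale slice theorem \cite{luna} for modules of height less than $p$. Neither method applies to tensor products of Frobenius twists. However large $p$ is, such modules can have finite principal stabilisers of order divisible by $p$ (Example~\ref{exmp:lang}) and closed orbits with no \'etale slice (Example~\ref{exmp:noslice}).

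Our approach is to treat the Frobenius twists of an element of $G$ as independent variables. This replaces the action of $G$ on $V$ by an untwisted action of $G^\ZZ$ on $V^\ZZ$, from which the original action is recovered as the fixed points of a shift operator $\sigma$. The finite truncations of the new action have low height, and we prove a form of Richardson's theorem for them. Two things can go wrong on returning to $V$. The fixed points of $\sigma$ might all lie outside the generic locus; we exclude this by a degree estimate. More seriously, one conjugacy class of stabilisers might break up into a continuous family. This is governed by the eigenvalue $p$ of the shift on a certain group of characters, and the key step is to show that this eigenvalue does not occur (Proposition~\ref{prop:eigen}). The use of sequences, and of the growth rate of the dimensions of their truncations, is borrowed from difference algebra \cite{hrush}, \cite{wibmer}, although we need no results from that subject.

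Section~\ref{sec:prelims} collects the background results. We treat untwisted modules in Section~\ref{sec:small} and introduce the action on sequences in Section~\ref{sec:unfold}. Theorem~\ref{thm:small} and Corollary~\ref{cor:int} are proved in Section~\ref{sec:descent}, and Theorem~\ref{thm:main} in Section~\ref{sec:large}. We end with two examples.

\section{Preliminaries}
\label{sec:prelims}

From now on $p>0$. Modules are rational and finite-dimensional. Subgroups, including stabilisers, are closed and reduced. We write $\fg=\Lie(G)$ and $\fg_v=\{\xi\in\fg\mid \xi\cdot v=0\}$; this may be larger than $\Lie(G_v)$. If $H$ is a linear algebraic group then $X(H)$ is its character group and $H^+$ is the closed subgroup generated by its unipotent elements. By Jordan decomposition, unipotent elements lift to unipotent elements under surjective homomorphisms.

The pairs $(v,w)$ such that $G_v$ is conjugate to $G_w$ are defined by a first-order formula, so they form a constructible subset of $V\times V$. A principal stabiliser exists if and only if this subset is dense, a condition that is unaffected by enlarging $k$. So {\em we assume that $k$ is uncountable}. We then have the following standard facts.
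\begin{itemize}
\item[(U1)] If an irreducible variety is a countable union of constructible sets then one of them has nonempty interior \cite[Cor.~2.5]{Mar}.
\item[(U2)] If $Z_1\leftarrow Z_2\leftarrow\cdots$ are morphisms of nonempty varieties then $\varprojlim Z_i$ is nonempty, and its image in $Z_i$ is the intersection of the images of the $Z_j$ for $j\geq i$.
\item[(U3)] Any isomorphism between countable subfields of $k$ extends to an automorphism of $k$.
\end{itemize}

Our first lemma shows that only unipotent elements matter.

\begin{lem}
\label{lem:plus}
 Let $V$ be a $G$-module. If the subgroups $G_v^+$ are conjugate for generic $v\in V$ then $V$ has a principal stabiliser.
\end{lem}

\begin{proof}
 Suppose $G_v^+$ is conjugate to $P$ for generic $v$. After conjugation, $G_v/P$ is a subgroup of $A:=N_G(P)/P$ with no nontrivial unipotent elements. By (U1), it is enough to show that $A$ has only countably many conjugacy classes of such subgroups $S$.

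 The group $S^0$ is a torus, and $S=S^0\Phi$ for some finite subgroup $\Phi$ \cite{brion}. The torsion points of $S^0$ are dense, so for suitable $n$ the $n$-torsion subgroup $\Phi_0$ of $S^0$ has the same centraliser in $A$ as $S^0$. We may assume that $\Phi_0\leq\Phi$. The order of $\Phi$ is prime to $p$, so $H^1(\Phi,\Lie(A))=0$ for every homomorphism $\Phi\ra A$. Hence $A$ has finitely many orbits on $\Hom(\Phi,A)$ \cite{weil}. Thus there are countably many possibilities for $(\Phi_0,\Phi)$ up to conjugacy. For each of them there are countably many possibilities for $S^0$, because $S^0$ is a central torus of $C_A(\Phi_0)$.
\end{proof}

If $p$ does not divide $|G/G^0|$ then every unipotent element of $G$ lies in $[G^0,G^0]$. So by Lemma~\ref{lem:plus}, it suffices to prove Theorems~\ref{thm:main} and \ref{thm:small} when $G$ is semisimple (by which we also mean connected) and simply connected.

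Recall that the {\em height} of a module is the maximum of $\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$ over its weights $\lambda$. The adjoint module has height $2h-2$. We need the following known results.

\begin{thm}
\label{thm:known}
 Let $G$ be connected and reductive.
 \begin{itemize}
 \item[(a)] Every $G$-module of dimension at most $p$ is semisimple \cite{jantzen}.
 \item[(b)] If $E$ is a semisimple $G$-module and $2(\dim E-1)<p$ then $E\otimes E^*$ is semisimple \cite{serre94}.
 \item[(c)] Suppose $p>h$. There is a canonical $G$-equivariant isomorphism $\exp$, with inverse $\log$, from the nilpotent variety of $\fg$ to the unipotent variety of $G$. For each Borel subgroup $B$, it restricts to an isomorphism from $\Lie(R_u(B))$, with the Campbell--Hausdorff group law, onto $R_u(B)$, whose differential is the identity. On a module of height less than $p$, the element $\exp(\xi)$ acts as $\sum_{i<p}\xi^i/i!$. See \cite{serre98} and \cite[Secs.~2, 4]{BDP}.
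 \item[(d)] If $p$ is very good for $G$ (for instance, if $p>h$) then $\Lie(C_G(\fa))={\mathfrak c}_\fg(\fa)$ for every subalgebra $\fa$ of $\fg$ \cite[Thm.~1.2]{BMRT}.
 \end{itemize}
\end{thm}

\section{Small modules}
\label{sec:small}

In this section $G$ is a nontrivial simply connected semisimple group such that
\begin{equation}
\label{eqn:star}
 \mbox{each simple factor of $G$ has a nontrivial module of dimension less than $p/2$.}
\end{equation}
The dimension of such a module is at least the Coxeter number of the factor, so $p>2h\geq 4$.

\begin{defn}
 A $G$-module is {\em small} if it is a direct sum of simple modules, each having $p$-restricted highest weight and dimension less than $p/2$.
\end{defn}

Fix a small module $V$. A simple module with restricted highest weight is spanned by the images of a highest weight vector under monomials in the negative simple root vectors. So it has a weight at every level between its highest and lowest weights, and its dimension exceeds its height. Hence both $V$ and $\fg$ have height less than $p$. By Theorem~\ref{thm:known}(c), if $\xi$ is nilpotent then
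\begin{equation}
\label{eqn:exp}
 \begin{array}{c}
 \mbox{$\exp(\xi)$ fixes a vector in $V$ or $\fg$ if and only if $\xi$ kills it, and}\\
 \mbox{$\exp(\xi)$ stabilises a subspace of $V$ or $\fg$ if and only if $\xi$ does.}
 \end{array}
\end{equation}

The next lemma is closely related to \cite[Thm.~2.5]{BDP}.

\begin{lem}
\label{lem:red}
 Let $x\in V$ and suppose $G_x$ is reductive. Set $K=G_x^+$ and $\fk=\Lie(K)$.
 \begin{itemize}
 \item[(a)] $K$ is semisimple, and it contains $\exp(\xi)$ for every nilpotent $\xi\in\fg_x$.
 \item[(b)] $\fg_x=\fk+\fs$, where $\fs$ is an abelian subalgebra centralised by $K$.
 \item[(c)] Every $\fg_x$-stable subspace of $V$ or $\fg$ has a complement that is stable under $K$ and $\fg_x$.
 \end{itemize}
\end{lem}

\begin{proof}
 By (\ref{eqn:exp}), $K$ is generated by the connected groups $\exp(k\xi)$ for nilpotent $\xi\in\fg_x$. So $K=[G_x^0,G_x^0]$, which proves (a), and $\fk$ contains every nilpotent element of $\fg_x$.

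 By Theorem~\ref{thm:known}(a), $V$ is a semisimple $K$-module. By (\ref{eqn:star}), each simple ideal of $\fg$ embeds in $E\otimes E^*$ for some $G$-module $E$ of dimension less than $p/2$. So $\fg$ is also a semisimple $K$-module, by Theorem~\ref{thm:known}(a) and (b).

 A vector in $\fg_x$ of nonzero weight for a maximal torus of $K$ is nilpotent, so it lies in $\fk$. Hence $K$ acts trivially on a $K$-stable complement to $\fk$ in $\fg_x$, and $\fg_x=\fk+\fs$ with $\fs=(\fg_x)^K$. If $\xi\in\fs$ is nilpotent then $\exp(k\xi)$ is central in $K$, so $\xi=0$. As $\fs$ is a restricted subalgebra, it consists of semisimple elements, and so it is abelian. This proves (b).

 Finally, a $\fg_x$-stable subspace is $K$-stable by (\ref{eqn:exp}). We obtain (c) by choosing a $K$-stable complement in each simultaneous eigenspace of $\fs$.
\end{proof}

We now prove an infinitesimal form of Richardson's theorem for small modules. The argument is modelled on the use of slices in characteristic $0$ \cite{luna}, \cite{rich72}.

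\begin{prop}
\label{prop:generic}
 There is a nonempty open $G$-stable subset $O$ of $V$ on which the subalgebras $\fg_v$ are all conjugate. Moreover, if $v\in O$ and $0\neq f\in k[V]^G$ then there exists $y\in V$ such that $f(y)\neq 0$, $G_y$ is reductive and $\fg_v\subseteq\fg_y$.
\end{prop}

\begin{proof}
 Among the points with reductive stabiliser (such as $0$), choose $x$ with $\dim\fg_x$ minimal. Set $\fr=\fg_x$ and $K=G_x^+$. Write $V=\fg\cdot x\oplus S$, where $S$ is stable under $K$ and $\fr$. The morphism $G\times S\ra V$, $(g,s)\mapsto g\cdot(x+s)$, has surjective differential at $(1,0)$, so it is dominant. For $s\in S$, the linear map
 $$ \fg/\fr\ra V/S,\qquad \xi\mapsto \xi\cdot(x+s), $$
 is well defined, and it is bijective for all $s$ in an open neighbourhood $S^\circ$ of $0$. For $s\in S^\circ$ we therefore have $\fg_{x+s}=\fr_s$. It follows from (\ref{eqn:exp}) and Lemma~\ref{lem:red}(a) that every unipotent element of $G_{x+s}$ lies in the subgroup $K_s$ of $G_{x+s}$.

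 Suppose $s\in S^\circ$ and $K\cdot s$ is closed. Then $K_s$ is reductive \cite[Thm.~A]{rich77}. Since $R_u(G_{x+s})$ is a normal subgroup of $K_s$, the group $G_{x+s}$ is reductive. The choice of $x$ forces $\fr_s=\fr$, so $s$ is killed by $\fr$ and fixed by $K$. By rescaling, this last conclusion holds for every $s\in S$ with closed $K$-orbit.

 Write $S=S^K\oplus U$ as a $K$-module. We have shown that $\fr$ kills $S^K$ and that $\{0\}$ is the only closed $K$-orbit in $U$. Thus $k[U]^K=k$. As $K$ is connected and has no nontrivial characters, every invariant rational function on $U$ is a quotient of invariant polynomials. By Rosenlicht's theorem, $K$ has a dense orbit $K\cdot u$ in $U$. If $s$ lies in the open subset $S^\circ\cap(S^K+K\cdot u)$ of $S$ then $\fg_{x+s}=\fr_s$ is $K$-conjugate to $\fr_u$. So we can take $O$ to be the interior of the set of all $v$ such that $\fg_v$ is conjugate to $\fr_u$.

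 Now let $0\neq f\in k[V]^G$. Then $f$ does not vanish identically on $x+S$, and it is constant on $x+s+U$ for each $s\in S^K$. So $f(x+s)\neq 0$ for some $s\in S^K\cap S^\circ$. We saw above that $G_{x+s}$ is reductive and that $\fg_{x+s}=\fr\supseteq\fr_u$. Take $y$ to be a suitable conjugate of $x+s$.
\end{proof}

The last result of this section is a variant of Richardson's tangent space argument \cite{rich67}.

\begin{lem}
\label{lem:normaliser}
 Let $x\in V$ with $G_x$ reductive, and let $\fa$ be a subalgebra of $\fg_x$. Then $N_G(\fa)^0\subseteq C_G(\fa)\,G_x$.
\end{lem}

\begin{proof}
 Set $N=N_G(\fa)^0$, $C=C_G(\fa)^0$ and $K=G_x^+$. The subgroup $C_G(\fg_x)^0$ of $C$ centralises $K$, so $R:=C_G(\fg_x)^0K$ is a connected subgroup of $G$. By Theorem~\ref{thm:known}(d) and Lemma~\ref{lem:red}(b), $\Lie(R)$ contains $\fg_x$. So $\Lie(R)$ has an $\fa$-stable complement ${\mathfrak m}$ in $\fg$, by Lemma~\ref{lem:red}(c).

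 Every $g\in \overline{NR}$ satisfies ${\rm Ad}(g^{-1})\fa\subseteq\Lie(R)$. Hence the tangent space to $\overline{NR}$ at $1$ is contained in
 $$ \{\xi\in\fg\mid[\xi,\fa]\subseteq\Lie(R)\}=\Lie(R)+({\mathfrak m}\cap{\mathfrak c}_\fg(\fa))\subseteq\Lie(R)+\Lie(C). $$
 The right-hand side lies in the tangent space to the smooth variety $CR$. So $CR$ is open and dense in the irreducible variety $\overline{NR}$. For $n\in N$, the double coset $CnR=nCR$ is then dense as well, so it equals $CR$. Thus $N\subseteq CR=CK$.
\end{proof}

\section{Unfolding the Frobenius twists}
\label{sec:unfold}

In this section and the next, $G$ is a nontrivial simply connected semisimple group and $V=\bigoplus_j V_j$ is a direct sum of simple modules of dimension less than $p/2$. We assume that each simple factor of $G$ acts nontrivially. Then all the powers of $G$ satisfy (\ref{eqn:star}).

Fix a split $\FF_p$-structure on $G$. By Steinberg's tensor product theorem, there exist $r\geq 0$ and a representation $\rho$ of $G^{r+1}$ on $V$, defined over $\FF_p$, such that the $V_j$ are small $G^{r+1}$-modules and
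$$ g\cdot v=\rho(g,Fg,\ldots,F^rg)v. $$
Here $F$ denotes the Frobenius map of $G$; we use the same letter for the Frobenius maps of $\fg$ and $V$. All three maps are bijective.

Let $\bG=G^\ZZ$ act on $\bV=V^\ZZ$ by
$$ (\bg\cdot\bv)_i=\rho(g_i,\ldots,g_{i+r})v_i. $$
Likewise $\fg^\ZZ$ acts on $\bV$ through $d\rho$. Define a bijection $\sigma$ of each of $\bG$, $\fg^\ZZ$ and $\bV$ by $\sigma({\mathbf z})_i=F(z_{i-1})$. These bijections are compatible with the actions. Their fixed points are the sequences $\delta(z):=(F^iz)_{i\in\ZZ}$, and $\delta(g)\cdot\delta(v)=\delta(g\cdot v)$.

The letters $I$ and $J$ denote finite intervals in $\ZZ$. A subscript $I$ on a sequence, or on a set of sequences, denotes its projection to the coordinates in $I$. If $I=[a,b]$ then we set $\wh I=[a,b+r]$. Thus $V^I$ is a small $G^{\wh I}$-module. Let $O_I\subseteq V^I$ be the largest open set with the properties in Proposition~\ref{prop:generic}. The map $\sigma\colon V^I\ra V^{I+1}$ is a homeomorphism, and it takes $O_I$ to $O_{I+1}$. So
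$$ \bO:=\{\bv\in\bV\mid \bv_I\in O_I\ \mbox{for all $I$}\} $$
is stable under $\bG$ and $\sigma^{\pm1}$. It contains every sequence whose coordinates are algebraically independent over a countable field of definition of all the $O_I$. In particular, $\bO_I$ is dense in $V^I$.

For $\bv\in\bV$, set $\fh(\bv)=\{\xi\in\fg^\ZZ\mid\xi\cdot\bv=0\}$. A sequence $\xi$ lies in $\fh(\bv)$ if and only if $\xi_I\in\fh(\bv)_I$ for all $I$. For $I\subseteq\wh J$ and $y\in V^J$, let $\theta_{I,J}(y)$ be the projection to $\fg^I$ of the annihilator of $y$ in $\fg^{\wh J}$. As $J$ grows, the subspaces $\theta_{I,J}(\bv_J)$ decrease, so they are eventually constant, and their final value is $\fh(\bv)_I$ by (U2). For fixed $I$ and $J$, the $\theta_{I,J}(y)$ with $y\in O_J$ are conjugate under $G^I$. So for all large enough $J$ we have
$$ \fh(\bv)_I=\theta_{I,J}(\bv_J)\quad\mbox{for all $\bv\in\bO$}. $$
We then say that $J$ {\em controls} $I$. In this case $J+m$ controls $I+m$ for all $m\in\ZZ$.

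\begin{lem}
\label{lem:invariant}
 The subalgebras $\fh(\bv)$ for $\bv\in\bO$ form a single $\bG$-conjugacy class, and one of them is $\sigma$-invariant.
\end{lem}

\begin{proof}
 Let $\bv,\bv'\in\bO$. For each $I$, the elements of $G^I$ that take $\fh(\bv)_I$ to $\fh(\bv')_I$ form a nonempty variety. So the first assertion follows from (U2). In particular, $\sigma(\fh(\bv))=\fh(\sigma\bv)={\mathbf a}\cdot\fh(\bv)$ for some ${\mathbf a}\in\bG$. Starting from $g_0=1$, we can solve the equations $g_i=F(g_{i-1})a_i$ recursively in both directions. Then $\bg=\sigma(\bg){\mathbf a}$, so $\fh(\bg\cdot\bv)$ is $\sigma$-invariant.
\end{proof}

Fix $\bv^*\in\bO$ such that $\fh:=\fh(\bv^*)$ is $\sigma$-invariant. Let $W\subseteq V$ be the subspace killed by $\fh_{[0,r]}$. Then $W=\bigoplus_j(W\cap V_j)$, and the subspace of $\bV$ killed by $\fh$ is
$$ \bW=\prod_{i\in\ZZ}F^i(W). $$
As $\bv^*\in\bW$, the annihilator of $\bW$ is $\fh$. So the normaliser $\bN$ of $\fh$ in $\bG$ is also the stabiliser of $\bW$. Set
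$$ N=\{g\in G\mid g\cdot W=W\}=\delta^{-1}(\bN). $$
By Lemma~\ref{lem:invariant} we have $\bO\subseteq\bG\cdot\bW$, so
\begin{equation}
\label{eqn:dense}
 G^{\wh I}\cdot\bW_I\ \mbox{is dense in $V^I$ for every $I$.}
\end{equation}
If $\bw\in\bW\cap\bO$ then each $\fh(\bw)_I$ contains $\fh_I$ and is conjugate to it, so $\fh(\bw)=\fh$. We now show that this equality also holds for generic $\sigma$-fixed points of $\bW$.

\begin{prop}
\label{prop:graph}
 There is a nonempty open subset $W^\circ$ of $W$ such that $\fh(\delta(w))=\fh$ for all $w\in W^\circ$.
\end{prop}

\begin{proof}
 Let $I=[0,r]$ and choose $J$ controlling $I$. For $y\in V^J$, let $A(y)\colon\fg^{\wh J}\ra V^J$ be the map $\xi\mapsto\xi\cdot y$, and let $A'(y)$ be its restriction to the ideal $\fg^{\wh J\setminus I}$. Then
 $$ \dim\theta_{I,J}(y)=\dim\ker A(y)-\dim\ker A'(y). $$
 The ranks of $A(y)$ and $A'(y)$ are constant on the dense set $O_J$, so both are maximal at $\bv^*_J$. For each of the two maps, choose a minor of the largest possible size that does not vanish at $\bv^*_J$, and let $\Delta$ be the restriction of the product of these minors to $\bW_J$. Then $\Delta\neq 0$. If $y\in\bW_J$ and $\Delta(y)\neq 0$ then $\theta_{I,J}(y)$ contains $\fh_I$ and has the same dimension, so it equals $\fh_I$.

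 We compute the minors in a basis of $V^J$ adapted to the summands $V_j$. The component of $y_i$ in $V_j$ then occurs in at most $\dim V_j$ rows of each matrix, and it occurs linearly. Choose a basis $(e_a)$ of $W$ consisting of vectors in the $V_j$, and write $y_i=\sum_a t_{i,a}F^i(e_a)$. Then $\Delta$ has degree at most $2\max_j\dim V_j<p$ in each variable $t_{i,a}$.

 If $w=\sum_a t_ae_a$ then $\delta(w)$ has coordinates $t_{i,a}=t_a^{p^i}$. By uniqueness of expansions in base $p$, this substitution takes distinct monomials of $\Delta$ to distinct monomials in the $t_a^{p^b}$, where $b=\min J$. Hence $\Delta(\delta(w)_J)\neq 0$ for all $w$ in a nonempty open subset $W^\circ$ of $W$.

 For $w\in W^\circ$ we have $\fh(\delta(w))_I\subseteq\fh_I$. Since $\fh(\delta(w))$ is $\sigma$-invariant, it kills the whole of $\bW$, so it is contained in $\fh$. The reverse inclusion holds because $\delta(w)\in\bW$.
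\end{proof}

\begin{cor}
\label{cor:graph}
 Let $w\in W^\circ$.
 \begin{itemize}
 \item[(a)] Every unipotent element of $G_w$ fixes $W$ pointwise. Hence $G_w^+$ does not depend on $w$.
 \item[(b)] If $g\in G$ and $g\cdot w\in W^\circ$ then $g\in N$.
 \end{itemize}
\end{cor}

\begin{proof}
 If $u\in G_w$ is unipotent then $\delta(u)$ fixes $\delta(w)$. By (\ref{eqn:exp}), the sequence $(\log F^iu)_i$ lies in $\fh(\delta(w))=\fh$, so $\delta(u)$ fixes $\bW$ pointwise. This gives (a). In (b), $\delta(g)$ takes $\fh(\delta(w))=\fh$ to $\fh(\delta(g\cdot w))=\fh$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
\label{sec:descent}

We keep the notation of Section~\ref{sec:unfold}. It remains to show that $G\cdot W$ is dense in $V$, and we do this by bounding $\dim N$.

Write $N_I$ for the projection of $\bN$ to $G^I$. Since $\bN=\varprojlim N_{G^J}(\fh_J)$, it follows from (U2) that $N_I$ is the image of $N_{G^J}(\fh_J)$ for all large $J$; in particular, it is a closed subgroup. The map $\sigma$ takes $N_I$ onto $N_{I+1}$. As $N_{\wh I}$ stabilises $\bW_I$, (\ref{eqn:dense}) gives
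\begin{equation}
\label{eqn:growth}
 \dim N_{\wh I}\leq(|I|+r)\dim G-|I|\codim_V W.
\end{equation}
We would like to bound $\dim N$ by the growth rate of $\dim N_I$. For general $\sigma$-invariant groups of sequences this is impossible: the subgroup of $(k^*)^\ZZ$ defined by $t_{i+1}=t_i^p$ has growth rate $0$, yet its group of $\sigma$-fixed points has dimension $1$. We treat the unipotent elements and the characters of $\bN$ separately.

\begin{lem}
\label{lem:sep}
 The group $P_I:=N_I^+$ is connected, and $N_I^0/P_I$ is a torus. If $I\subseteq J$ then the projection $\Lie(P_J)\ra\Lie(P_I)$ is surjective.
\end{lem}

\begin{proof}
 A unipotent element $u\in N_I$ lifts to a unipotent element of $N_{G^J}(\fh_J)$ for large $J$. Applying (\ref{eqn:exp}) to this lift and projecting, we see that $\exp(k\log u)\subseteq N_I$. So $P_I$ is connected and $\log u\in\Lie(P_I)$. The connected group $N_I^0/P_I$ has no nontrivial unipotent elements, so it is a torus.

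 As unipotent elements of $N_I$ lift to $N_J$, it is now enough to show that the elements $\log u$ span $\Lie(P_I)$. Their span is $P_I$-stable, so it is an ideal. By Theorem~\ref{thm:known}(c), it contains the Lie algebra of every connected unipotent subgroup of $P_I$. Hence it contains $\Lie(R_u(P_I))$, and its image in the Lie algebra of the semisimple group $Q=P_I/R_u(P_I)$ contains all the root spaces. Each simple factor of $Q$ is isogenous to a subquotient of a simple factor of $G$, so it has rank less than $h$. As $p>2h$, the order of the fundamental group of $Q$ is prime to $p$. Hence the root spaces generate $\Lie(Q)$.
\end{proof}

If $I\subseteq J$ then $N_J^0$ maps onto $N_I^0$, so $X(N_I^0)$ embeds in $X(N_J^0)$. Let $\Lambda=\bigcup_I X(N_I^0)$. This is a torsion-free abelian group on which $\bN$ acts by conjugation. If $f$ is a regular function of finitely many terms of a sequence, we define $\tau f$ by
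$$ (\tau f)(\sigma{\mathbf z})=f({\mathbf z})^p. $$
In coordinates defined over $\FF_p$, the operator $\tau$ shifts the variables and raises the coefficients to the $p$th power. It gives an automorphism of $\Lambda$ taking $X(N_I^0)$ to $X(N_{I+1}^0)$. It also gives automorphisms of the polynomial rings $k[\bV]=\bigcup_Ik[V^I]$ and $k[\bW]=\bigcup_Ik[\bW_I]$, and it preserves $k[\bV]^{\bG}$.

\begin{prop}
\label{prop:eigen}
 If $\chi\in\Lambda$ and $\tau\chi=p\chi$ then $\chi=0$.
\end{prop}

\begin{proof}
 Suppose $\chi\in X(N_I^0)$. Choose $I'\supseteq I$ such that $N_{G^{I'}}(\fh_{I'})$ projects onto $N_I$, and choose $J$ controlling $I'$. We are free to replace $\chi$ by a nonzero multiple and to enlarge $J$.

 We use generic points. Let $k_0$ be any countable algebraically closed subfield of $k$ over which the truncations of $\fh$, $\bW$ and $\bN$ and the open sets $O_J$ are all defined. Choose $(\bg,\bw)\in\bG\times\bW$ such that every finite truncation is generic over $k_0$, and set $\bv=\bg\cdot\bw$. By (\ref{eqn:dense}), the coordinates of $\bv$ are algebraically independent over $k_0$. So $\bv$ and $\bw$ lie in $\bO$, and $\fh(\bv)=\bg\cdot\fh$. Let ${\mathcal A}={\rm Aut}(k/k_0(\bv))$. Each $\gamma\in{\mathcal A}$ preserves both $\fh$ and $\fh(\bv)$, so
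 $$ c(\gamma):=\bg^{-1}\gamma(\bg)\in\bN\qquad\mbox{and}\qquad\gamma(\bw)=c(\gamma)^{-1}\cdot\bw. $$

 \noindent{\em Step 1: $\chi$ is fixed by $\bN$.} Let $\bn\in\bN$, and take $k_0$ large enough to contain its coordinates. The pair $(\bg\bn,\bn^{-1}\cdot\bw)$ is also generic over $k_0$. So by (U3) there exists $\gamma\in{\mathcal A}$ with $c(\gamma)=\bn$. Let $k_1$ and $k_2$ be the algebraic closures of $k_0(v_i:i\in J)$ and $k_0(v_i:i\notin J)$. These fields are linearly disjoint over $k_0$. Hence there exists $\gamma'\in{\mathcal A}$ that agrees with $\gamma$ on $k_1$ and is the identity on $k_2$. Set $\bn'=c(\gamma')$.

 The point $\bv_J$ determines $\fh(\bv)_{I'}=\bg_{I'}\cdot\fh_{I'}$, and so it determines the coset $\bg_IN_I$. This coset is therefore fixed by ${\rm Aut}(k/k_0(\bv_J))$. It follows that the point $\bg_IN_I^0$ of $G^I/N_I^0$ is rational over $k_1$. Hence $\bn'_IN_I^0=\bn_IN_I^0$, and $\bn'\cdot\chi=\bn\cdot\chi$.

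 Now choose $m>0$ such that $J+m$ is disjoint from $J$. The same argument shows that $\bg_{I+m}N_{I+m}^0$ is rational over $k_2$, so $\bn'_{I+m}\in N^0_{I+m}$. Thus $\bn'$ fixes the element $\tau^m\chi=p^m\chi$ of $X(N^0_{I+m})$. We conclude that $\bn\cdot\chi=\bn'\cdot\chi=\chi$.
 \smallskip

 \noindent{\em Step 2: construction of a semi-invariant.} By Step 1 and the transfer homomorphism, a multiple of $\chi$ extends to $N_I$. So we may regard $\chi$ as a character of $\bN$. The character $\tau\chi-p\chi$ of $\bN$ has finite order, so after passing to a further multiple it is trivial.

 We also regard $\chi$ as a character of $N_{G^{I'}}(\fh_{I'})$. After multiplication by a power of $p$, it extends to the scheme-theoretic normaliser of $\fh_{I'}$. It then defines a homogeneous line bundle on the $G^{I'}$-orbit of $\fh_{I'}$ in the Grassmannian. Pull this bundle back along the $G^{\wh J}$-equivariant morphism $\theta_{I',J}$ from $O_J$ to that orbit. Since $O_J$ is open in an affine space, the pullback has a nowhere vanishing section. This section is $G^{\wh J}$-invariant, because invertible regular functions on a semisimple group are constant.

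 On the nonempty open subset $O_J\cap\bW_J$ of $\bW_J$, the map $\theta_{I',J}$ takes the constant value $\fh_{I'}$. Restricting the section to this subset, we obtain a nonzero rational function $f$ on $\bW$ such that
 \begin{equation}
 \label{eqn:semi}
  f(\bn\cdot{\mathbf z})=\chi(\bn)f({\mathbf z})\qquad(\bn\in\bN).
 \end{equation}

 \noindent{\em Step 3: the zeros and poles of $f$.} Since $\tau\chi=p\chi$, the rational function $\varphi=(\tau f)/f^p$ is $\bN$-invariant. Take $k_0$ large enough for $f$ to be defined over it. Then $\varphi(\bw)$ is fixed by ${\mathcal A}$. So $\varphi(\bw)^q=\psi(\bg\cdot\bw)$ for some power $q$ of $p$ and some rational function $\psi$ on $\bV$ defined over $k_0$. As $(\bg,\bw)$ is generic, this is an identity of rational functions on $\bG\times\bW$, and (\ref{eqn:dense}) shows that $\psi$ is $\bG$-invariant. Because $G$ is semisimple, $\psi=a/b$ for some nonzero $a,b\in k[\bV]^{\bG}$. By (\ref{eqn:dense}), no nonzero invariant vanishes on $\bW$. We have
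 $$ b\,(\tau f)^q=a\,f^{pq}\quad\mbox{on $\bW$}. $$
 Let $e\in k[\bW]$ be an irreducible polynomial that does not divide the restriction of any nonzero element of $k[\bV]^{\bG}$. Then $\tau^{-1}e$ has the same property, and the last equation gives $\ord_{\tau^{-1}e}(f)=p\ord_e(f)$. Hence $\ord_{\tau^{-m}e}(f)=p^m\ord_e(f)$ for all $m\geq 0$. The orders of the zeros and poles of $f$ are bounded, so $\ord_e(f)=0$.

 It follows that there is a nonzero $f_0\in k[\bV]^{\bG}$ whose restriction to $\bW$ is divisible by every irreducible factor of the numerator and denominator of $f$. We may assume that $f_0\in k[V^J]$.
 \smallskip

 \noindent{\em Step 4: conclusion.} Apply Proposition~\ref{prop:generic} to the group $\Gamma=G^{\wh J}$, the point $\bv^*_J\in O_J$ and the invariant $f_0$. We obtain $y\in V^J$ such that $f_0(y)\neq 0$, $\Gamma_y$ is reductive and $\fh_{\wh J}$ kills $y$. So $y\in\bW_J$, and $f$ is regular and nonzero at $y$ by Step 3. By (\ref{eqn:semi}), $\chi$ is trivial on $N_{\wh J}\cap\Gamma_y$.

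 Let $z\in C_\Gamma(\fh_{\wh J})$. Extend $z$ to a sequence by putting $z_i=1$ for $i\notin\wh J$. This sequence centralises $\fh$, so it lies in $\bN$. If $I+m$ is disjoint from $\wh J$ and $m>0$ then $\chi(z)^{p^m}=(\tau^m\chi)(z)=1$. Thus $C_\Gamma(\fh_{\wh J})$ is a subgroup of $N_{\wh J}$ on which $\chi$ is trivial. By Lemma~\ref{lem:normaliser},
 $$ N_{\wh J}^0\subseteq C_\Gamma(\fh_{\wh J})\,(N_{\wh J}\cap\Gamma_y). $$
 Hence $\chi=0$ in $\Lambda$.
\end{proof}

\begin{prop}
\label{prop:dim}
 We have $\dim N\leq\dim G-\codim_VW$.
\end{prop}

\begin{proof}
 For $n\geq 0$, let $\delta_n\colon N^0\ra N^0_{[0,n]}$ be the homomorphism $g\mapsto(g,Fg,\ldots,F^ng)$. The subgroups $\delta_n^{-1}(P_{[0,n]})$ decrease with $n$. So there exists $m$ such that they are equal to a fixed subgroup $N'$ for all $n\geq m$.

 The differential of $\delta_n$ is $\xi\mapsto(\xi,0,\ldots,0)$. For $n\geq 1$, it embeds $\Lie(N')$ in the kernel of $\Lie(P_{[0,n]})\ra\Lie(P_{[1,n]})$. By Lemma~\ref{lem:sep}, this kernel has dimension $\dim P_{[0,n]}-\dim P_{[1,n]}$. Since $\dim P_{[1,n]}=\dim P_{[0,n-1]}$, induction gives
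 \begin{equation}
 \label{eqn:unip}
  \dim P_{[0,n]}\geq(n+1)\dim N'.
 \end{equation}

 Let $t=\dim N-\dim N'$. The image of $N^0$ in the torus $N^0_{[0,m]}/P_{[0,m]}$ has dimension $t$. So there exist $\chi_1,\ldots,\chi_t\in X(N^0_{[0,m]})$ whose pullbacks $\delta^*\chi_a$ to $N^0$ are linearly independent. We claim that the elements $\tau^i\chi_a$ of $\Lambda$, for $i\geq 0$ and $1\leq a\leq t$, are linearly independent.

 Suppose $\sum_ac_a(\tau)\chi_a=0$, where the $c_a$ are integer polynomials, not all zero. By Proposition~\ref{prop:eigen} we may cancel common factors $\tau-p$, so we can assume that some $c_a(p)$ is nonzero. As $\delta(g)$ is fixed by $\sigma$, we have $\delta^*(\tau^i\chi_a)=p^i\delta^*\chi_a$. Hence $\sum_ac_a(p)\delta^*\chi_a=0$, a contradiction. This proves the claim.

 It follows that the torus $N^0_{[0,m+n]}/P_{[0,m+n]}$ has dimension at least $(n+1)t$. Together with (\ref{eqn:unip}), this gives $\dim N_{[0,m+n]}\geq(n+1)\dim N$. Now compare with (\ref{eqn:growth}), divide by $n$ and let $n\ra\infty$.
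\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
 By Section~\ref{sec:prelims}, we can assume that $G$ is semisimple and simply connected. We may discard the simple factors that act trivially, and then assume that $G\neq 1$. By Theorem~\ref{thm:known}(a), we are in the situation of Section~\ref{sec:unfold}.

 By Corollary~\ref{cor:graph}(b), the fibres of the map $G\times W^\circ\ra V$, $(g,w)\mapsto g\cdot w$, have dimension at most $\dim N$. So its image has dimension at least $\dim G+\dim W-\dim N$, which is at least $\dim V$ by Proposition~\ref{prop:dim}. Hence $G\cdot W^\circ$ contains a nonempty open subset of $V$. The groups $G_v^+$ are conjugate on this subset by Corollary~\ref{cor:graph}(a), and Lemma~\ref{lem:plus} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
 We attach to each $H_i$ a reductive group $\Gamma_i$ and an $(M\times\Gamma_i)$-module $E_i$. If $H_i$ is reductive, let $\Gamma_i=H_i$ and let $E_i$ be the space of $n\times n$ matrices, with $M$ and $H_i$ acting on the left and right. Otherwise $H_i$ is the stabiliser of a flag of subspaces of dimensions $n_1<\cdots<n_s<n$, and we take
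 $$ \Gamma_i={\rm GL}_{n_1}\times\cdots\times{\rm GL}_{n_s},\qquad E_i=\Hom(k^{n_1},k^{n_2})\oplus\cdots\oplus\Hom(k^{n_s},k^n). $$
 In both cases, the open subset of $E_i$ where the linear maps are injective has an $M$-equivariant morphism onto ${\rm GL}_n/H_i$ whose fibres are the $\Gamma_i$-orbits.

 Let $M\times\prod_i\Gamma_i$ act on $\bigoplus_iE_i$. The stabiliser of a point lying over $(g_iH_i)_i$ projects onto $M\cap\bigcap_ig_iH_ig_i^{-1}$. The module is a direct sum of submodules of dimension at most $n^2<p/2$, so the result follows from Theorem~\ref{thm:small}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:large}

We assume in this section that $G$ is semisimple and simply connected and that $p>16h^3$. We reduce to Theorem~\ref{thm:small} by comparing fixed spaces with conjugacy classes. Comparisons of this kind are standard for simple groups (see \cite{GL}); here we need an estimate that does not depend on the number of simple factors. We write $u^G$ for the conjugacy class of $u$.

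\begin{lem}
\label{lem:simple}
 Suppose $G$ is simple. If $L$ is a nontrivial simple $G$-module and $1\neq u\in G$ is unipotent then $\dim L\leq 2h\codim_LL^u$.
\end{lem}

\begin{proof}
 The closure of $u^G$ contains the long root elements, so we can assume that $u$ is one of them. Since $L^G=0$, it is enough to show that $2h$ long root elements generate a dense subgroup of $G$.

 Let $\ell$ be the rank of $G$, and let $G'$ be the semisimple subgroup of rank $\ell$ generated by the long root subgroups for a maximal torus $T$. If $t$ is transcendental over $\FF_p$ then $x_\alpha(1)$ and $x_{-\alpha}(t)$ generate a dense subgroup of $\langle U_\alpha,U_{-\alpha}\rangle$, as $p$ is odd. So $2\ell$ long root elements generate a dense subgroup of $G'$. If $G'=G$ then we are done, since $\ell<h$. Otherwise $2\ell\leq h$. Only finitely many connected subgroups of $G$ contain $T$, so $T$ and a generic conjugate of $T$ generate $G$. Hence two conjugates of $G'$ generate $G$, and $4\ell\leq 2h$ long root elements suffice.
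\end{proof}

\begin{lem}
\label{lem:bound}
 Let $L$ be a simple $G$-module on which each simple factor of $G$ acts nontrivially. If $\codim_LL^u\leq\dim u^G$ for some unipotent $1\neq u\in G$ then $\dim L\leq 8h^3$.
\end{lem}

\begin{proof}
 Write $G=G_1\times\cdots\times G_m$, $L=L_1\otimes\cdots\otimes L_m$ and $u=(u_1,\ldots,u_m)$, with the $G_a$ simple. Set $d=\dim L$ and $d_a=\dim L_a$, and order the factors so that $2\leq d_1\leq\cdots\leq d_m$. Let $c_a$ be the rank of $u_a-1$ on $L_a$, and let $\epsilon=\max_a c_a/d_a>0$. Each $u_a$, regarded as an element of $G$, lies in the closure of $u^G$. Hence $\codim_LL^u\geq\epsilon d$.

 If $u_a\neq 1$ then $\dim u_a^{G_a}\leq h^2\leq 2h^3\epsilon$ by Lemma~\ref{lem:simple}. Moreover, the nilpotent $d_a\times d_a$ matrices of rank $c_a$ form a variety of dimension at most $c_a(2d_a-c_a)-1\leq 2c_a(d_a-1)$. So $\dim u_a^{G_a}\leq 2\epsilon d_a(d_a-1)$. Summing over $a$ and dividing by $\epsilon$, we obtain
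 $$ d\leq\sum_{a=1}^m\min\{2h^3,\ 2d_a(d_a-1)\}. $$
 This gives the result if $m\leq 2$. Suppose $m\geq 3$ and put $e=d_{m-2}$. Then $d\geq 2^{m-3}e^3\geq 2^{m-1}e(e-1)$. So the first $m-2$ terms of the sum contribute at most $2(m-2)e(e-1)\leq(m-2)2^{2-m}d\leq d/2$. Hence $d\leq d/2+4h^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 We use induction on the number of simple factors of $G$; there is nothing to prove if $G=1$. Call a unipotent element $u$ {\em dominant} if $G\cdot V^u$ is dense in $V$. Since $G$ has finitely many unipotent classes, every unipotent element of $G_v$ is dominant for generic $v$.

 Suppose some simple factor is such that every dominant element has trivial component in it. Let $G'$ be the product of the other factors. Then $G_v^+=(G'_v)^+$ for generic $v$, and the result follows from the induction hypothesis and Lemma~\ref{lem:plus}. So we can assume that for each simple factor, some dominant element has nontrivial component in it.

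 Let $Q$ be a quotient of $V$ on which $G$ acts nontrivially, and let $G_Q$ be the product of the simple factors that act nontrivially on $Q$. Choose a dominant element whose component $u$ in $G_Q$ is nontrivial. Then $G_Q\cdot Q^u$ is dense in $Q$, so
 \begin{equation}
 \label{eqn:quotient}
  \codim_QQ^u\leq\dim u^{G_Q}.
 \end{equation}
 By Lemma~\ref{lem:bound}, every simple quotient of $V$ therefore has dimension at most $8h^3<p/2$. In view of Theorem~\ref{thm:small}, it is enough to show that $V$ is semisimple.

 Suppose not, and let $Q$ be a non-semisimple quotient of $V$ of minimal dimension. Then $Q$ has a simple socle $L$, since otherwise it would embed in a direct sum of two proper quotients. The module $Q/L$ is nonzero and semisimple, and its simple summands have dimension at most $8h^3$. The preimage in $Q$ of one of these summands is not semisimple, so it has dimension greater than $p$ by Theorem~\ref{thm:known}(a). Hence $\dim L>8h^3$.

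 Let $G_1$ be a simple factor that acts trivially on $L$. As a $G_1$-module, $Q/L$ is a direct sum of simple modules of dimension less than $p$. By Theorem~\ref{thm:known}(a), none of these has a non-split extension by the trivial module, so $Q$ is a semisimple $G_1$-module. The sum of its nontrivial simple $G_1$-submodules is a $G$-submodule that meets $L$ trivially, so it is zero. Thus $G_1$ acts trivially on $Q$.

 We have shown that every simple factor of $G_Q$ acts nontrivially on $L$. Since $\codim_LL^u\leq\codim_QQ^u$, Lemma~\ref{lem:bound} and (\ref{eqn:quotient}) give $\dim L\leq 8h^3$. This contradiction completes the proof.
\end{proof}

\section{Examples}
\label{sec:ex}

The following examples show that the modules in Theorem~\ref{thm:small} can behave quite differently from modules in characteristic $0$, however large $p$ is.

\begin{exmp}
\label{exmp:lang}
 Let $p>2n^2$ and $r\geq 1$, and let $G={\rm SL}_n$ act on the space $V$ of $n\times n$ matrices by $g\cdot v=gvF^r(g)^{-1}$. In Section~\ref{sec:unfold} we can take $\bv^*$ to be the constant sequence of identity matrices. Then $\fh=\{\xi\in\fg^\ZZ\mid\xi_i=\xi_{i+r}\ \mbox{for all $i$}\}$ and $W$ is the line of scalar matrices. The density of $G\cdot W$ in $V$ is an instance of Lang's theorem. The principal stabiliser is the finite group ${\rm SL}_n(\FF_{p^r})$. So even for fixed $G$ and fixed $\dim V$, infinitely many principal stabilisers occur.
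\end{exmp}

\begin{exmp}
\label{exmp:noslice}
 Let $G={\rm SL}_2$ and let $p>16$. Let $E$ be the natural module, with basis $e,f$ such that the upper unitriangular matrix $u(a)$ fixes $e$ and sends $f$ to $f+ae$. Theorem~\ref{thm:small} applies to the tensor product $V=E\otimes E^{[1]}\otimes E^{[2]}$ of $E$ and its first two Frobenius twists. For $x,y,z\in k^*$, set
 $$ v=x\,f\otimes e\otimes e+y\,e\otimes f\otimes e+z\,e\otimes e\otimes f. $$
 Then $u(a)$ fixes $v$ if and only if $xa+ya^p+za^{p^2}=0$. These elements form a subgroup $A_v\cong C_p\times C_p$.

 The orbit $G\cdot v$ is closed. For otherwise, Kempf's optimal destabilising parabolic subgroup for $v$ \cite{kempf} would contain $A_v$, so it would be the upper triangular subgroup. Then $v$ would lie in the sum of the weight spaces of non-negative weight, whereas $e\otimes e\otimes f$ has weight $1+p-p^2<0$. So $G_v$ is a proper reductive subgroup of $G$ containing $A_v$, and hence is finite.

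 Two of the subgroups $A_v$ are conjugate only if the corresponding sets of roots are scalar multiples of each other. So each conjugacy class accounts for at most a curve of points $(x:y:z)\in{\mathbb P}^2$. Every neighbourhood of $v$ therefore contains points whose stabilisers are not conjugate to any subgroup of $G_v$. By \cite[Prop.~8.6]{BR}, there is no \'etale slice through $v$. Thus the closed orbits in $V$ have infinitely many types, although $V$ has a principal orbit type.
\end{exmp}

\end{document}
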